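\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bd}{\bar\delta}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\title{A direct classification of parallel mean curvature surfaces
in $\C P^{2}$ and $\C H^{2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kenmotsu's classification of the surfaces with
non-zero parallel mean curvature vector in the complex projective and
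hyperbolic planes. In the first space they are pieces of standard flat
tori. In the second, those of non-constant Kaehler angle are pieces of
complete surfaces given by Jacobi elliptic functions. The proof starts
from the structure equations and uses neither earlier classification
results nor computer algebra.
\end{abstract}

\section{Introduction}
Let $\overline{M}[4\rho]$, $\rho\neq0$, denote $\C P^2$ or $\C H^2$ with
holomorphic sectional curvature $4\rho$. Surfaces in $\overline{M}[4\rho]$
whose mean curvature vector $H$ is parallel, with $|H|=2b>0$, were studied
by Ogata \cite{ogata}, Chen \cite{chen}, Kenmotsu and Zhou \cite{kz},
Hirakawa \cite{hirakawa} and Fetcu \cite{fetcu}. Kenmotsu \cite{ken}
completed their classification. He showed that the Kaehler angle is
constant unless $\rho=-3b^2$. It follows that the complete examples in
$\C P^2$ are flat tori \cite[Theorem 3.5]{ken}. For $\rho=-3b^2$ he
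expressed the surfaces of non-constant angle by Jacobi elliptic functions
\cite[Theorems 2.2 and 4.1]{ken}.

That proof is spread over four articles. Surfaces of a special type are
handled by \cite{kz}. For the others one needs Lemma 1 of \cite{ken1},
which says that a component of the second fundamental form is a function
of the Kaehler angle. This lemma is obtained by repeated prolongation and
elimination, with thirteen auxiliary functions. A later proof \cite{ken3}
uses twenty-six of them and Mathematica. The resulting ordinary
differential equations are then integrated in \cite{ken2} and \cite{ken}.

We simplify both halves of the argument, and we treat the special and the
general type together. For the first half we prolong only once. If the
component in question were not a function of the angle, it would be
transcendental over the rational functions of the cosine of the angle, and
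we could let it tend formally to infinity. The leading terms of the
equations then contradict each other, so no elimination is needed. For the
second half we observe that, in a suitable variable, the Ricci equation
makes a polynomial of degree at most four constant. Its two top
coefficients give $\rho=-3b^2$ and the normal form of the surface.

Several ingredients are borrowed. The two holomorphic differentials are due
to Ogata \cite{ogata} and Fetcu \cite{fetcu}, and the coordinate of
Section 4 to Kenmotsu \cite[Lemma 2.4]{ken2}. Identity \eqref{circle} is a
form of \cite[(2.11)]{ken1}. All three are derived again below. The
structure equations are written in the style used for homogeneous
three-manifolds in \cite{fm}. Puiseux expansion at infinity is a known tool
for invariant algebraic curves of vector fields; see Demina \cite{demina}.

Section 2 contains the structure equations and the case of constant angle.
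The main lemma is proved in Section 3. Section 4 determines $\rho$ and
settles the case of $\C P^2$, and Section 5 that of $\C H^2$.

\section{Surfaces of constant Kaehler angle}
Throughout, $M$ is a connected surface, not necessarily complete, and
$\psi:M\to\overline{M}[4\rho]$ is an isometric immersion with non-zero
parallel mean curvature vector. We rescale the ambient metric so that
$b=1$. Thus $\rho$ stands for the original $\rho/b^2$. Put
$\kappa=3\rho/8\neq0$.

Let $z$ be a local conformal coordinate, $\lambda|dz|^2$ the metric, and
$\nu=\cos\alpha$ the cosine of the Kaehler angle. Complete $e_3=H/2$ to a
parallel orthonormal normal frame and put $N=(e_3+ie_4)/2$. For a suitable
sign of $e_4$ there are functions $f,A,P$ with
\[
J\psi_z=i\nu\psi_z-if\bar N,\qquad
\nabla_z\psi_z=\frac{\lambda_z}{\lambda}\psi_z+A\bar N+PN,\qquad
\nabla_{\bar z}\psi_z=\lambda(N+\bar N).
\]
The conditions $J^2=-1$ and $\nabla J=0$ and the equations of Codazzi,
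Ricci and Gauss read
\begin{gather}
|f|^2=(1-\nu^2)\lambda,\qquad f_{\bar z}=2\nu\lambda,\qquad
\nu_z=-f-A\bar f/\lambda,\label{s1}\\
P\ \text{ and }\ Q:=A-\kappa f^2\ \text{ are holomorphic},\label{s2}\\
|P|^2=|A|^2+4\kappa|f|^2\lambda-\rho\lambda^2,\label{s3}\\
f_z=f\lambda_z/\lambda+2\nu A,\qquad
(\log\lambda)_{z\bar z}=2|P|^2/\lambda-(2+\rho)\lambda.\label{s4}
\end{gather}
These are (2.1)--(2.5) of \cite{ken}, with $\phi=\mu\,dz$,
$f=\mu\sin\alpha$, $A=a\mu^2$ and $P=\bar c\mu^2$. By \eqref{s1}, $f$
vanishes on no open set. Hence \eqref{s4} follows from the other equations:
differentiate $|f|^2$, and then compare $f_{z\bar z}$ with $f_{\bar zz}$.

We use two general facts. First, by the fundamental theorem of
submanifolds (see \cite{pt}), a solution of \eqref{s1}--\eqref{s4} with
$\lambda>0$ on a simply connected domain comes from such an immersion,
unique up to a holomorphic isometry. Second, smooth solutions of analytic
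elliptic systems are real analytic \cite{morrey}. Our equations express the
Laplacians of $f,\nu,\lambda$ analytically through $z$ and the first jets
of these functions. So the data and $\psi$ are real analytic.

\begin{proposition}\label{const}
If the Kaehler angle is constant, one of the following holds.
\begin{enumerate}
\item[(1)] The surface is totally real and flat, and $\rho\geq-2$. If
$\rho>0$, then up to an isometry it lies in a standard torus, that is, a
torus on which $|z_0|:|z_1|:|z_2|$ is constant.
\item[(2)] $\rho=-3$, $\nu^2=1/9$, and the surface is locally unique up to
congruence. It is the Chen surface \cite{chen}.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $r=1/(1-\nu^2)$. The structure equations give
\[
A=-rf^2,\qquad |P|^2=(1+4\kappa/r-\rho)\lambda^2,\qquad
(\log\lambda)_{z\bar z}=-3\rho\nu^2\lambda .
\]
Let $\nu=0$. Then $f$ is holomorphic and we choose $z$ with $f=1$. Now
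$\lambda=1$, $A=-1$ and $|P|^2=1+\rho/2$, so all data are constant and
extend to $\C$. By uniqueness, the translations of $\C$ are induced by a
connected abelian group of holomorphic isometries. For $\rho>0$ the closure
of this group is a torus of dimension at least two in $PU(3)$. It is
therefore conjugate to the diagonal torus, which gives (1).

Let $\nu\neq0$. Then $f^2$ is not holomorphic while $Q=-(r+\kappa)f^2$ is,
so $r=-\kappa$. Also $\log\lambda$ is not harmonic, so $P=0$. Hence
$\rho=-3$ and $r=9/8$, and we orient the surface so that $\nu=1/3$. Since
$f_{\bar z}=\frac34|f|^2$ is real, $f=-\frac43(\log u)_z$ for a function
$u>0$, and the same equation says that $u$ is harmonic. Taking
$\Re z=u$ fixes all the data.
\end{proof}

\section{Main lemma}
From now on $\nu$ is not constant. We work on a disc where $\nu\neq0,\pm1$
and $d\nu\neq0$. Put
\[
r=\frac1{1-\nu^2}=\frac{\lambda}{|f|^2},\qquad
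x=\frac{A}{f^2}=\kappa+\frac Q{f^2},\qquad y=\bar x,
\]
and write $X=x+r$, $Y=y+r$. A prime denotes $d/dr$. We need the functions
\[
n=2\nu r,\qquad \ell=\frac{n'}n=\frac{2r-1}{2r(r-1)},\qquad
g=4r-\frac83r^2 .
\]
Since $n^2=4r(r-1)$, \emph{the function $n$ does not belong to $\C(r)$}.
Equations \eqref{s1} and \eqref{s3} become
\begin{equation}\label{basic}
r_z=-nfX,\qquad \bar f_z=nf\bar f,\qquad
|P|^2/|f|^4=U:=xy+\kappa g .
\end{equation}

Consider the derivations $\delta=r_z^{-1}\partial_z$ and
$D=X\delta=-(nf)^{-1}\partial_z$, and their conjugates $\bd$, $\bar D$.
Then $D\bar f=-\bar f$, and as $Q$ is holomorphic,
\begin{equation}\label{first}
\delta r=\bd r=1,\qquad \delta y=2(y-\kappa)/X,\qquad
\bd x=2(x-\kappa)/Y .
\end{equation}
With $F=\bd\log r_z=\ell+(x+y-2\kappa)/(XY)$, the Laplacian is given by
\begin{gather}
|nf|^{-2}\partial_z\partial_{\bar z}
=(D+\ell X-1)\bar D=(\bar D+\ell Y-1)D,\label{lapD}\\
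|r_z|^{-2}\partial_z\partial_{\bar z}
=(\delta+F)\bd=(\bd+F)\delta.\label{lap}
\end{gather}
All computations take place in the field of fractions $\mathcal F$ of the
complex-valued real analytic functions on the disc. The next lemma is the
only prolongation that we need.

\begin{lemma}\label{prolong}
Suppose that $U\neq0$ in $\mathcal F$. Define $S,W,V$ by
\[
S=\bar D\log U,\qquad \kappa W=\bar Dy-y(S-2),\qquad
V=gDx+x\big((2-g')x+4r\big),
\]
and put $h=(r-1)(2-g')^2-2gg'$. Then, for some $R_0\in\C(r)$,
\begin{gather}
xW=gS+2y-g'Y,\label{SW}\\
(D+\ell X-3)W=2(S-1-\ell Y),\label{DW}\\
UW=\bar V,\qquad VW=\frac{hxy-3rg'(x+y)}{r-1}+R_0.\label{circle}
\end{gather}
\end{lemma}

\begin{proof}
We have $US=x\bar Dy+2y(x-\kappa)+\kappa g'Y$. Substituting
$\bar Dy=\kappa W+y(S-2)$ gives \eqref{SW}. Eliminating $S$ between
\eqref{SW} and the definition of $W$ gives $UW=\bar V$, because
$2g-rg'=4r$.

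The function $\log(U|f|^4)=\log|P|^2$ is harmonic. Applying \eqref{lapD}
to it and to $y$, we get
\begin{align*}
(D+\ell X-1)S&=2\ell(X+Y)-4,\\
(D+\ell X-3)\bar Dy&=2(y-\kappa)(\ell Y-1).
\end{align*}
These two equations give \eqref{DW}. Now apply $D+\ell X-1$ to \eqref{SW}:
\begin{multline*}
W(Dx+2x)+(2x-g'X)S=2x(1+\ell Y)+g\big(2\ell(X+Y)-4\big)\\
+2(2-g')(y-\kappa)-(g''Y+g')X+(\ell X-1)(2y-g'Y).
\end{multline*}
Since $1+r\ell=-3g'/(8(r-1))$, the right side equals
\[
-\frac{2g'}{r-1}\Big(xy+\big(r+\tfrac18\big)(x+y)\Big)
\]
plus an element of $\C(r)$. Multiply by $g$ and eliminate $gS$ by
\eqref{SW}. The second formula of \eqref{circle} follows, as
$2g(r+\frac18)+r(r-1)(2-g')=3r$.
\end{proof}

\begin{lemma}\label{main}
$dx\wedge dr=0$.
\end{lemma}

\begin{proof}
Suppose instead that $\delta x\neq\bd x$. Then $Q\neq0$, and we put
\[
e=\frac{\delta x-\bd x}{x-\kappa}\neq0,\qquad
\theta=\delta\log\frac{U}{(x-\kappa)(y-\kappa)}
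=\delta\log\Big|\frac PQ\Big|^2,
\]
with $\theta=0$ if $U=0$. By \eqref{first},
\[
U\theta/\kappa=g'-(y+g)(e+2/Y)-2(x+g)/X,
\]
that is,
\begin{equation}\label{three}
\frac{U\theta}{\kappa}+(y+g)e+\frac{16r}3E=0,\qquad
E:=1-\Big(r-\frac98\Big)\Big(\frac1X+\frac1Y\Big).
\end{equation}
Applying \eqref{lap} to $\log|P/Q|^2$ and to $\log(x-\kappa)$ gives
\begin{equation}\label{transport}
(\bd+F)\theta=0,\qquad (\bd+F)e=(\delta-\bd)(2/Y).
\end{equation}

\emph{Expansion at infinity.}
The derivations $\delta$ and $\bd$ agree on $\C(r)$, hence on everything
algebraic over it. So $x$ is transcendental over $\C(r)$. Put
$\xi=n\delta\log x$ and $\eta=\bar\xi=n\bd\log y$. One of the sets
\[
\text{(A) }\{r,x\},\qquad \text{(B) }\{r,x,y\},\qquad
\text{(C) }\{r,x,y,\xi\}
\]
is chosen as follows: (A) if $y$ is algebraic over $\C(r,x)$; otherwise (B)
if $\xi$ is algebraic over $\C(r,x,y)$; otherwise (C). The chosen set is
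algebraically independent. Let $\mathcal L\subset\mathcal F$ be the field
of elements algebraic over it. This field is stable under conjugation; in
case (C) this holds because $V\neq0$ and \eqref{circle} gives
$\eta\in\mathcal L$. By \eqref{first}, and in case (C) by \eqref{lap}
applied to $\log x$, the derivation $\bd$ maps the chosen set into
$\mathcal L$. So $\mathcal L$ is stable under $\bd$ and $\delta$.

Let $\K$ be an algebraic closure of $\C(r)$, or of $\C(r,\xi)$ in case (C).
By Puiseux's theorem, the formal Puiseux series over an algebraically
closed field of characteristic zero form an algebraically closed field. We
can therefore embed $\mathcal L$ in the Puiseux series in $1/x$ over $\K$
in case (A), and in the iterated Puiseux series in $1/x$ and $1/y$ in the
other cases. Derivations extend uniquely to algebraic extensions, so
\begin{equation}\label{chain}
\delta=\partial_r+(\delta x)\partial_x+(\delta y)\partial_y
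+(\delta\xi)\partial_\xi ,
\end{equation}
and likewise for $\bd$. Here only the chosen variables occur, and the
partial derivatives act termwise.

The symbols $O$ and $o$ compare leading monomials $x^iy^j$, ordered
lexicographically. A series is \emph{bounded} if it is $O(1)$, and then its
\emph{limit} is its constant term in $\K$. We call $\delta$ \emph{regular}
if $\delta\varphi=O(\varphi)$ for all $\varphi$. By \eqref{chain} this
holds if those of $\delta\log x$, $\delta\log y$, $\delta\xi$ that occur
there are bounded. The same applies to $\bd$.

Steps 1 and 2 show that $\delta\log x$ and $y$ are bounded. If $U=0$, this
is clear from $y=-\kappa g/x$ and \eqref{three}. So in these two steps we
may use Lemma \ref{prolong}.

\medskip
\emph{Step 1: $\delta\log x$ is bounded.}
Suppose not, so that we are in case (A) or (B). Let $\hat y=1$ if $y$ is
bounded, and $\hat y=y$ otherwise. We have $V=(g+o(1))\,x\,\delta x$, so
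\eqref{circle} gives
\[
g(r-1)\,W\delta x=hy-3rg'+o(\hat y),\qquad\text{hence}\quad xW=o(\hat y).
\]
Then $gS=g'Y-2y+o(\hat y)$ by \eqref{SW}, and \eqref{DW} becomes
\[
g(r-1)\,x\,\delta W=rg'(y+1)+o(\hat y).
\]
Let $-m$ be the exponent of $x$ in the leading monomial of $W$; if $W=0$,
take $m=2$. By \eqref{chain}, $x\,\delta W=(-m+o(1))W\delta x$. Therefore
\[
(rg'+mh)\,y=(3m-1)rg'+o(\hat y).
\]
At $r=3/4$ the function $g'$ has a simple zero and $h=-1$. In particular
$rg'+mh\neq0$, so $y$ is bounded and we are in case (A). Now $xW=o(1)$
gives $m>1$. Hence the limit $w=(3m-1)rg'/(rg'+mh)$ of $y$ has a simple
zero at $r=3/4$. On the other hand
$\bar D=Y\partial_r+2(x-\kappa)\partial_x$, so the limit of
$\bar Dy=\kappa W+y(S-2)$ is
\[
g(w+r)w'=w\big(g'(w+r)-2w-2g\big).
\]
At $r=3/4$ only the right side vanishes, a contradiction.

\medskip
\emph{Step 2: $y$ is bounded.}
Suppose not. Put $\sigma=n(2-g')/g$ and $k=-8rg'/g$. Then
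$V/x^2=g(\xi+\sigma)/n+o(1)$. The series $\eta$ is bounded: in case (A)
because $\bd$ is regular by \eqref{first}, in case (B) by Step 1 with $x$
and $y$ exchanged, and in case (C) by \eqref{circle}. Thus \eqref{circle}
yields
\begin{equation}\label{xieta}
(\xi+\sigma)(\eta+\sigma)=\sigma^2+k+o(1).
\end{equation}
We have $F-\ell=o(1)$, and \eqref{lap} can be written
\begin{equation}\label{comm}
\bd(n\delta\varphi)-\delta(n\bd\varphi)
=n(\ell-F)(\delta\varphi-\bd\varphi).
\end{equation}
Taking $\varphi=\log x$ and $\varphi=\log y$, we find $\bd\xi=o(1)$ and
$\delta\eta=o(1)$.

In cases (A) and (B) both derivations are regular, so the limits
$\xi_0,\eta_0$ of $\xi,\eta$ are complex numbers. They satisfy
$\xi_0\eta_0+\sigma(\xi_0+\eta_0)=k$. This is impossible, since
$k\in\C(r)$ is not constant and $\sigma\notin\C(r)$.

In case (C), we apply \eqref{chain} to
$\eta=(\sigma^2+k)/(\xi+\sigma)-\sigma+o(1)$. Then $\delta\eta=o(1)$ gives
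\[
\delta\xi=\frac{(\sigma^2+k)'(\xi+\sigma)-\sigma'(\xi+\sigma)^2}
{\sigma^2+k}-\sigma'+o(1).
\]
So both derivations are again regular, and \eqref{comm} with $\varphi=\xi$
gives $\bd(n\delta\xi)=o(1)$. The limit of $n\delta\xi$ is therefore a
polynomial in $\xi$ with constant coefficients. But its coefficient of
$\xi$ is $nk'/(\sigma^2+k)\notin\C(r)$, a contradiction.

\medskip
\emph{Step 3: the limit of $y$ is zero.}
We are now in case (A), $e$ is bounded and $\delta$ is regular. As
$\delta y=o(1)$, the limit $w$ of $y$ is a complex number. Put $\chi=r+w$
and $\varepsilon=\chi^2/x$. Then $\bd$ is regular, and
\[
\bd\log\varepsilon=o(1),\qquad \delta\log\varepsilon=-e+o(1),\qquad
F=\ell+1/\chi+o(1).
\]
Write each series $\varphi\neq0$ as $\varphi_0\varepsilon^m(1+o(1))$ with
$\varphi_0\in\K$. Then $\bd\log\varphi$ has limit $\varphi_0'/\varphi_0$.
Since $\delta-\bd=e(x-\kappa)\partial_x$ and $2/Y$ is bounded, the last
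term of \eqref{transport} is $o(e)$. Hence
\begin{equation}\label{lead}
e_0,\ \text{ and }\theta_0\text{ if }\theta\neq0,\ \text{ are constant
multiples of }\ 1/(n\chi).
\end{equation}

Suppose that $w\neq0$. The leading coefficients of the first two terms of
\eqref{three} are then constant multiples of $\chi^2/(n\chi)$ and
$(w+g)/(n\chi)$. They cannot cancel, because the polynomials $\chi^2$ and
$w+g$ are not proportional. So $E\neq0$, $e=O(E)$ and $nE_0\in\C(r)$. We
reach a contradiction by showing that $E_0\in\C(r)$.

If $w\neq-9/8$, then $E_0=(w+9/8)/\chi$. If $w=-9/8$, then $E$, $e$ and
$\delta\log\varepsilon$ are $o(1)$. By \eqref{first},
\[
\delta E=\frac{2\chi-X-Y}{XY}\,E
-\Big(2\kappa+\frac94\Big)\frac{\chi(X+Y)}{X^2Y^2}
+\frac{\chi(x-\kappa)}{X^2}\,e .
\]
Thus
$\delta(\chi E)=o(E)-(2\kappa+\frac94)\chi^{-2}\varepsilon(1+o(1))$.
So $(\chi E_0)'$ is a constant multiple of $\chi^{-2}$, and again
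$E_0\in\C(r)$.

\medskip
\emph{Step 4: the final contradiction.}
Now $w=0$ and $\chi=r$. By \eqref{lead}, $e$ has limit $C/(nr)$ for some
$C\in\C$. By \eqref{three}, $U\theta$ has limit
$-\kappa(6nr+Cg)/(nr)\neq0$. Since $\delta$ is regular, $\theta$ is
bounded, so $U$ is not $o(1)$. By \eqref{lead}, $U_0$ is a non-zero
constant multiple of $6nr+Cg$. We have
\[
y=\varepsilon(U-\kappa g)/r^2,\qquad n/r=2\nu,\qquad
g/r^2=\tfrac43(1-3\nu^2).
\]
Therefore $y=y_0\varepsilon^m(1+o(1))$ with $m\leq1$ and
\[
y_0=c_1\nu+c_2(1-3\nu^2),\qquad c_1,c_2\in\C,\quad c_1\neq0 .
\]
By \eqref{first}, $nr\,\delta y=-4\kappa\nu\varepsilon(1+o(1))$. As
$nr\,d/dr=d/d\nu$, it follows that $dy_0/d\nu-mCy_0$ is a constant multiple
of $\nu$. The coefficients of $\nu^2$ and of $1$ give $mCc_2=0$ and
$c_1=mCc_2$. This contradicts $c_1\neq0$.
\end{proof}

\section{The curvature of the ambient space}
By Lemma \ref{main}, after shrinking the disc, $x$ and $y$ are functions of
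$r$. So is $F=r_{z\bar z}/|r_z|^2$. Hence $u=\int\exp(-\int F\,dr)\,dr$ is
harmonic, and we take $z=u+iv$ as the coordinate. By \eqref{basic}, the
functions $f$, $\lambda$ and $Q=(x-\kappa)f^2$ depend only on $u$. Being
holomorphic, $Q$ is constant. Since $f_u=4\nu\lambda$ is real,
\begin{equation}\label{tau}
f=\tau(u)+i\beta,\qquad \tau_u=4\nu\lambda\neq0,\qquad
\tau_u^2=16\lambda(\lambda-|f|^2),
\end{equation}
with $\tau$ real and $\beta$ a real constant.

\begin{lemma}\label{rho}
If the Kaehler angle is not constant, then $\rho=-3$. In the coordinate
above, $P$ is constant, $Q$ is real and non-zero, and
\begin{equation}\label{normal}
\lambda=Q+\tfrac98|f|^2,\qquad |P|^2=4Q^2+\tfrac92Q\beta^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{basic} and $f_z=\bar f_z$,
\begin{equation}\label{integral}
\big((r+\kappa)\bar f\big)_z=-nQ\bar f/f=(Q/f)_z .
\end{equation}
So $\Lambda:=\lambda+\kappa|f|^2$ equals $Q+\gamma f$ for a constant
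$\gamma$. Thus $\lambda$ is a polynomial of degree exactly two in $\tau$.
The Ricci equation \eqref{s3} reads
\[
|P|^2=T(\tau):=|Q|^2+2\kappa\Re(\bar Qf^2)
+\Lambda\big(3\Lambda-2\kappa|f|^2\big)-(\rho+3)\lambda^2 .
\]
Here $T$ is a polynomial of degree at most four, and the coefficient of
$\tau^4$ is $-(\rho+3)\kappa^2$.

Suppose that $T$ is not constant. The harmonic function $\log|P|^2$ depends
only on $u$, so it is linear, with slope $k\neq0$. By \eqref{tau},
\[
16\lambda(\lambda-|f|^2)=k^2(T/T_\tau)^2 .
\]
Hence $T/T_\tau$ is a polynomial, necessarily of degree one. So $T$ has
only one root $\tau_0$, and comparing degrees shows that $\lambda-|f|^2$ is
constant. This forces $\kappa=-1$, $\rho=-8/3$ and
$T=-\frac13(\tau-\tau_0)^4$, which contradicts $T=|P|^2$.

So $T$ is constant, and so is $P$. The coefficient of $\tau^4$ gives
$\rho=-3$ and $\kappa=-9/8$. The coefficient of $\tau^3$ is then
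$-2\kappa\gamma$, so $\gamma=0$. Hence $Q=\Lambda$ is real, and
\eqref{normal} follows. Finally $Q\neq0$, as $r=\lambda/|f|^2$ is not
constant.
\end{proof}

For $\rho>0$, Lemma \ref{rho} leaves only case (1) of Proposition
\ref{const}. A local isometry from a complete surface to a connected one is
a covering, so we obtain the first of Kenmotsu's theorems.

\begin{theorem}\label{cp}
Up to a rigid motion, every connected surface in $\C P^2$ with non-zero
parallel mean curvature vector lies in a standard flat torus. If the
surface is complete, it covers that torus.
\end{theorem}

\begin{remark}
The uniqueness asserted in \cite{ken} has to be read in this sense. For a
given $|H|$ the argument of $P$ in the proof of Proposition \ref{const} is
free, and $|A+P|=|P-1|$ measures the traceless part of the shape operator
of $H$. So these tori are not all congruent.
\end{remark}

\section{Jacobi elliptic functions}
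Let $\rho=-3$. Multiplying $z$ by a positive number, we arrange that
$Q=\pm9/2$. Write
\begin{equation}\label{PA}
P=18\sqrt p\,e^{-it},\qquad A=\pm\tfrac92-\tfrac98f^2
\qquad(p\geq0,\ t\in\R/2\pi\mathbb Z).
\end{equation}
Then \eqref{normal} and \eqref{tau} become
\begin{equation}\label{ode}
\begin{gathered}
\beta^2=\pm4(4p-1),\qquad \lambda=\tfrac98(\tau^2\pm16p),\\
\tau_u^2=\tfrac94(\tau^2\pm16p)\big(\tau^2\pm16(p+2)\big).
\end{gathered}
\end{equation}
After scaling, the last equation is the standard one for $\dn/\cn$ (lower
sign) or $\sn/\cn$ (upper sign). As $\lambda>0$ and $\tau_u\neq0$, it
determines $\tau$ up to sign and a translation of $u$. The coordinate
changes $z\mapsto-z$ and $z\mapsto\bar z$ replace $(f,\nu,P)$ by
$(-f,\nu,P)$ and $(-\bar f,-\nu,\bar P)$. They allow us to prescribe the
signs of $\tau$ and $\beta$. With argument $s=6\sqrt{2+p}\,u$ and modulus
$q$, we obtain two families.

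For the lower sign, $0\leq p\leq1/4$, $q=\sqrt{p/(2+p)}$ and
\begin{equation}\label{minus}
f=4\sqrt{2+p}\,\frac{\dn s}{\cn s}+2i\sqrt{1-4p},\quad
\lambda=\frac{36}{\cn^2s},\quad \nu=\frac{\sn s}3 .
\end{equation}
For the upper sign, $p\geq1/4$, $q=\sqrt{2/(2+p)}$ and
\begin{equation}\label{plus}
f=4\sqrt p\,\frac{\sn s}{\cn s}-2i\sqrt{4p-1},\quad
\lambda=\frac{18p}{\cn^2s},\quad \nu=\sqrt{\frac{2+p}{9p}}\,\dn s .
\end{equation}
These data are defined on the strip $\mathbb D=\{u+iv:|s|<K(q)\}$, where
$K(q)$ is the first positive zero of $\cn$.

\begin{theorem}\label{ch}
The data \eqref{PA} with \eqref{minus}, respectively \eqref{plus}, define
complete immersions $\psi^-_{t,p}$, respectively $\psi^+_{t,p}$, of
$\mathbb D$ into $\overline{M}[-12]$. They have parallel mean curvature
vector of length $2$ and non-constant Kaehler angle.

Conversely, let $\psi:M\to\overline{M}[4\rho]$, $\rho\neq0$, have parallel
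mean curvature vector of length $2b>0$ and non-constant Kaehler angle. Then
$\rho=-3b^2$. After rescaling to $b=1$, the lift of $\psi$ to the universal
cover $\widetilde M$ is, up to a holomorphic isometry, of the form
$\psi^\pm_{t,p}\circ\Phi$ for a local isometry
$\Phi:\widetilde M\to\mathbb D$. If $M$ is complete, $\Phi$ is an isometry.
\end{theorem}

\begin{proof}
The data satisfy \eqref{tau} and \eqref{normal}. From \eqref{tau} we get
the first two equations of \eqref{s1}. By \eqref{normal},
$(r+\kappa)\bar f=Q/f$. Reading \eqref{integral} backwards gives the third
equation of \eqref{s1} where $\nu f\neq0$, and hence everywhere. Condition
\eqref{s2} is clear, and \eqref{s3} is the second formula of
\eqref{normal}. So the immersions exist. They are complete because
$\lambda$ has a positive lower bound and $\int ds/\cn s$ diverges at
$\pm K(q)$.

For the converse, we have shown that $\rho=-3b^2$ and that $\psi$ is
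congruent to some $\psi^\pm_{t,p}$ on a small disc. An isometry from a
connected open subset of a simply connected analytic Riemannian manifold
into a complete analytic one of the same dimension extends to a local
isometry of the whole manifold \cite[Chapter VI, Theorem 6.3]{kn}. This
gives $\Phi$, and the two immersions agree on $\widetilde M$ by
analyticity. If $M$ is complete, $\Phi$ is a covering of $\mathbb D$, hence
an isometry.
\end{proof}

To compare with \cite{ken}, put $\vartheta=\arg f$. The dictionary of
Section 2 gives
\begin{gather*}
\mu=\frac{6e^{i\vartheta}}{\sqrt{|8-9\sin^2\alpha|}},\qquad
a=-1+\frac{8-9\sin^2\alpha}4\,e^{-i\vartheta}\cos\vartheta,\\
c=\frac{\sqrt p}2\,|8-9\sin^2\alpha|\,e^{i(2\vartheta+t)} .
\end{gather*}
These are the formulas (4.8) of that article. Its surfaces of general type
are those with $a\not\equiv\bar a$, that is, $p\neq1/4$. The two families
with $p=1/4$ are the surfaces of special type. For $p=0$ we have $P=0$ and
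Gaussian curvature $-2$; this is the Hirakawa surface \cite{hirakawa}.

\begin{remark}
The constant $P$ ranges over $|P|\leq9$ for $\psi^-$ and over $|P|\geq9$
for $\psi^+$. With the Chen surface placed at $P=\infty$, these two discs
are the two cones of \cite[Theorem 4.3]{ken}. A congruence between two of
our immersions carries $Q\,dz^2$ to itself or to its conjugate, so up to a
translation it is $z\mapsto\pm z$ or $z\mapsto\pm\bar z$. By the
transformation rules above, distinct points of the two discs are
holomorphically congruent only for the pairs $\psi^-_{t,1/4}$,
$\psi^-_{-t,1/4}$. This identification, and the range of $t$ (which is
$[0,\pi]$ in \cite{ken}), are small adjustments to the statement there.
\end{remark}

In \eqref{minus} the function $\nu^2$ does not attain its supremum, and in
\eqref{plus} it does not attain its infimum. So Theorem \ref{ch} and
Proposition \ref{const} also give \cite[Corollary 4.4]{ken}.

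\begin{corollary}
A compact surface with non-zero parallel mean curvature vector in $\C P^2$
or $\C H^2$ has constant Kaehler angle and constant Gaussian curvature.
\end{corollary}

\end{document}
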